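\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\OP}{\mathbb{O}P}

\begin{document}

\title{Homotopy of stabilized manifolds with and without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Theriault decomposed the loop space of a manifold stabilized by a complex or quaternionic projective space, in most cases after inverting $2$ or $6$. We extend their decomposition to a large class of connected sums. In particular, it holds integrally for every manifold with nontrivial fundamental group or positive second Betti number, and the stabilizing manifold may be any other such manifold or the octonionic plane. We also construct smooth manifolds showing that neither prime can be dropped in general, which answers their question on the need for localization.
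\end{abstract}

\maketitle

\section{Introduction}

To stabilize a manifold $N$ by a manifold $T$ is to replace it by the connected sum $N\#T$. The operation is basic to Kreck's approach to classification \cite{K}, and when $T$ is a complex projective space it describes the blow-up of a point. This paper concerns its effect on the based loop space.

All manifolds denoted $N$ or $T$ are connected, closed and smooth, of dimension $n\geq 4$. Write $N_0$ for the complement of an open disc in $N$, write $i\colon S^{n-1}\to N_0$ for the boundary inclusion, and let $F_N$ be the homotopy fibre of $i$. Suppose that $T$ is $\CP^{n/2}$ or $\HP^{n/4}$, let $k=2$ or $4$ accordingly, and assume $n\geq 2k$. The main theorem of Huang and Theriault \cite[Theorem 1.2]{HT1} is a homotopy equivalence
\begin{equation}\label{HT}
\Omega(N\#T)\simeq S^{k-1}\times\Omega N_0\times\Omega\Sigma^kF_N.
\end{equation}
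It is integral for $\CP^{n/2}$ with $n/2$ even. It holds away from $2$ when $n/2$ is odd, and away from $2$ and $3$ in the quaternionic case.

Their proof uses the \emph{gyration} $\G^\tau(N)$, the result of surgery on $N\times S^{k-1}$ along $S^{k-1}$ with framing $\tau\colon S^{k-1}\to O(n)$. For $n\geq k+2$ they prove \cite[Theorem 1.1]{HT1} that
\begin{equation}\label{HTgyr}
\Omega\G^\tau(N)\simeq\Omega N_0\times\Omega\Sigma^kF_N,
\end{equation}
integrally if $\tau=0$, and otherwise away from the order of the image of $J$. They ask whether this localization is needed. The sharpest later form of \eqref{HT} that we know is \cite[Theorem 1.4]{HT3}; see also \cite{HT2}. It allows Poincar\'e Duality complexes and inverts only the order of $n/k$ times the stable Hopf class. Thus it still localizes for $\CP^m$ unless $2\mid m$, and for $\HP^m$ unless $24\mid m$.

We show that \eqref{HT} is a case of a formula in which projective spaces play no special role. Let $R$ be a subring of $\mathbb{Q}$. A statement holds \emph{over $R$} if it holds after localization away from the primes that are invertible in $R$. If $R\neq\Z$, the manifolds involved are assumed to be simply-connected. Call $N$ \emph{split} over $R$ if the map $F_N\to S^{n-1}$ is null homotopic over $R$. As in \cite{T}, the top cell of $N$ is \emph{inert} if $\Omega N_0\to\Omega N$ has a right homotopy inverse. The join of spaces is denoted by $\ast$.

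\begin{theorem}\label{sumthm}
Let $N$ and $T$ be $n$-manifolds that are split over $R$. Then over $R$ there is a homotopy equivalence
\[
\Omega(N\#T)\simeq F_T\times\Omega N_0\times\Omega(F_N\ast F_T),
\]
and the top cell of $N\#T$ is inert. Further, \eqref{HTgyr} holds over $R$ for all $2\leq k\leq n-1$ and all $\tau$.
\end{theorem}

The hypothesis can be verified from elementary invariants.

\begin{theorem}\label{splitthm}
An $n$-manifold $N$ is split over $\Z$ in each of the following cases:
\begin{itemize}
\item[(a)] $\pi_1(N)$ is nontrivial;
\item[(b)] $b_2(N)>0$;
\item[(c)] $N$ is $\HP^m$ with $m\geq 2$, or $N$ is $\OP^2$, or the top cell of $N$ is inert.
\end{itemize}
A simply-connected $n$-manifold $N$ is split over $R$ in each of the following cases:
\begin{itemize}
\item[(d)] $n$ is even and $\chi(N)-2$ is a unit in $R$, where $\chi$ is the Euler characteristic;
\item[(e)] $N$ is not a rational homology sphere and all primes $p\leq\frac{n-3}{2}$ are units in $R$.
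\end{itemize}
\end{theorem}

By (e), Theorem \ref{sumthm} applies to any two simply-connected $n$-manifolds that are not rational homology spheres, after inverting a set of primes that depends only on $n$. For projective spaces we obtain the following.

\begin{theorem}\label{projthm}
Let $T$ be $\CP^{n/2}$, $\HP^{n/4}$ or $\OP^2$, with $k=2$, $4$ or $8$ respectively, and $n\geq 2k$. Then \eqref{HT} holds over $R$ whenever $N$ is split over $R$. In particular, it holds integrally if $\pi_1(N)\neq 1$ or $b_2(N)>0$. For $T=\OP^2$ it also holds for every simply-connected $N$ after localization away from $2$, $3$ and $5$.
\end{theorem}

For instance, \eqref{HT} holds integrally for the blow-up of any closed symplectic manifold at a point. One might hope to remove the hypothesis on $N$ altogether. This is impossible, at each of the primes inverted in \cite[Theorem 1.2]{HT1}.

\begin{theorem}\label{counterthm}
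Let $(k,p)$ be $(2,2)$, $(4,2)$ or $(4,3)$. For infinitely many $n$ there is a simply-connected $n$-manifold $N$ with torsion-free homology for which the two sides of \eqref{HT} are not homotopy equivalent after localization at $p$. For the same $N$ and a suitable $\tau\colon S^{k-1}\to O(n)$, the spaces $\Omega\G^\tau(N)$ and $\Omega\G^0(N)$ are not homotopy equivalent at $p$.
\end{theorem}

We do not determine all the dimensions in which such examples occur. In particular, we leave open whether there are $2$-primary examples for $T=\HP^m$ with $m\equiv 2,4,6\bmod 8$.

Theorem \ref{sumthm} may be compared with other decompositions of connected sums. Theriault \cite[Theorem 1.4]{T} needs a hypothesis on only one summand, but that hypothesis is inertness, which is stronger than being split and fails for projective spaces. Basu, Chenery, Huang, Stanton and Theriault \cite{BCHST} prove inertness away from finitely many primes under conditions on the low degree homology. Part (e) needs no such conditions. Chenery and Theriault \cite{CT2} start from a suitable sphere fibration over one summand and express the loop space in terms of a connected sum with a gyration. Theorem \ref{sumthm} requires no fibration over either summand.

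Section \ref{sec:po} decomposes the loops on certain homotopy pushouts and deduces Theorem \ref{sumthm}. Theorem \ref{splitthm} is proved in Section \ref{sec:split}, and Theorem \ref{projthm} in Section \ref{sec:proj}, along with examples. Section \ref{sec:obs} reduces Theorem \ref{counterthm} to finding certain classes in the homotopy groups of spheres, and Section \ref{sec:counter} produces them.

\section{A loop decomposition of certain homotopy pushouts}\label{sec:po}

All of the decompositions come from one consequence of Mather's first cube theorem.

\begin{lemma}\label{cube}
Let $K$ and $L$ be nonempty and suppose that there is a diagram
\[
\begin{CD}
L @<{\pi_2}<< K\times L @>{\pi_1}>> K\\
@V{u}VV @V{\mu}VV @V{v}VV\\
A @<{a}<< S @>{b}>> B
\end{CD}
\]
in which each square, with a chosen homotopy, is a homotopy pullback. Let $X$ be the homotopy pushout of the lower row and let $P$ be the homotopy fibre of $u$. Then $\Omega X\simeq P\times\Omega(K\ast L)$.
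\end{lemma}

\begin{proof}
The homotopy pushout of the upper row is $K\ast L$, so the diagram induces a map $\psi\colon K\ast L\to X$. If the top and bottom faces of a cube are homotopy pushouts and the two rear faces are homotopy pullbacks, then the two front faces are homotopy pullbacks \cite[Theorem 18]{Ma}. Hence the homotopy fibre of $\psi$ is $P$, and $P\to K\ast L$ factors through the inclusion $L\to K\ast L$. This inclusion is null homotopic. The homotopy fibre of $P\to K\ast L$ is therefore both $\Omega X$ and $P\times\Omega(K\ast L)$.
\end{proof}

The next statement is Ganea's theorem \cite{Ga} when $S$ is a point. It is an analogue of the normal form in an amalgamated product of groups; compare W\"arn's description of path spaces of general pushouts \cite{W}.

\begin{proposition}\label{amalgam}
Let $A\xleftarrow{a}S\xrightarrow{b}B$ be pointed maps of connected spaces, with homotopy pushout $X$ and homotopy fibres $F_A$ and $F_B$. If $F_A\to S$ and $F_B\to S$ are null homotopic, then
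\[
\Omega X\simeq F_B\times\Omega A\times\Omega(F_A\ast F_B)
\]
and $\Omega(A\vee B)\to\Omega X$ has a right homotopy inverse.
\end{proposition}

\begin{proof}
By hypothesis, the connecting maps $\partial_A\colon\Omega A\to F_A$ and $\partial_B\colon\Omega B\to F_B$ have right homotopy inverses $s_A$ and $s_B$. In Lemma \ref{cube} take $K=F_A$ and $L=F_B$, and let $u$, $\mu$ and $v$ be constant. A homotopy for the left square is then a map $F_A\times F_B\to\Omega A$, and we choose $s_A\circ\pi_1$. The induced map from any fibre of $\pi_2$ to the homotopy fibre of $a$ is $\partial_A\circ s_A\simeq 1$, so this square is a homotopy pullback. The right square is treated in the same way, using $s_B\circ\pi_2$. As $u$ is constant, $P=F_B\times\Omega A$, and the decomposition follows.

Since $\mu$ is constant, $\psi$ factors through a map $\psi'\colon K\ast L\to A\vee B$. The equivalence from $P$ to the homotopy fibre of $\psi$ factors, over $K\ast L$, through the homotopy fibre of $\psi'$. Taking homotopy fibres over $K\ast L$ shows that the equivalence $P\times\Omega(K\ast L)\to\Omega X$ factors through $\Omega(A\vee B)$.
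\end{proof}

The gyration $\G^\tau(N)$ is the homotopy pushout of
\begin{equation}\label{gyr}
N_0\times S^{k-1}\xleftarrow{\ i\times 1\ }S^{n-1}\times S^{k-1}\xrightarrow{\ \theta\ }S^{n-1},
\qquad\theta(x,t)=\tau(t)^{-1}x.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sumthm}]
If $R\neq\Z$, the spaces involved are nilpotent and the pushouts are simply-connected. Localization therefore preserves the relevant fibres and pushouts, and we apply it throughout.

The space $N\#T$ is the homotopy pushout of $N_0\leftarrow S^{n-1}\to T_0$, and it is obtained from $N_0\vee T_0$ by attaching the top cell. So Proposition \ref{amalgam} gives the first two assertions.

As $k<n$, we may deform $\tau$ into the stabilizer $O(n-1)$ of the basepoint $x_0\in S^{n-1}$. Then $\theta$ is a fibre bundle with fibre $\{x_0\}\times S^{k-1}$. Apply Lemma \ref{cube} to \eqref{gyr} with $K=F_N$ and $L=S^{k-1}$, setting $\mu(y,t)=(x_0,t)$ and $u(t)=(x_0,t)$ and taking $v$ constant. The right square commutes and is a homotopy pullback. For the left square use the homotopy given in the $N_0$ coordinate by a right homotopy inverse of $\Omega N_0\to F_N$. As before, this makes it a homotopy pullback. The homotopy fibre of $u$ is $\Omega N_0$ and $F_N\ast S^{k-1}\simeq\Sigma^kF_N$, proving \eqref{HTgyr}.
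\end{proof}

\section{Splitting off the boundary sphere}\label{sec:split}

We prove Theorem \ref{splitthm} by constructing maps $\Omega N_0\to\Omega S^{n-1}$.

\begin{lemma}\label{retract}
Work over $R$.
\begin{itemize}
\item[(i)] If $\Omega i$ has a left homotopy inverse then $N$ is split.
\item[(ii)] Let $\rho\colon\Omega N_0\to\Omega S^{n-1}$ be such that $\rho\circ\Omega i$ acts on $H_{n-2}$ by a unit $d\in R$. If $n$ is even, or if $\rho\circ\Omega i$ is rationally a loop map, then $N$ is split.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\rho$ be a left homotopy inverse and $\partial\colon\Omega N_0\to F_N$ the connecting map. The long exact homotopy sequence shows that $(\rho,\partial)\colon\Omega N_0\to\Omega S^{n-1}\times F_N$ is an equivalence on basepoint components. So $\partial$ has a right homotopy inverse on the basepoint component of $F_N$, and $F_N\to S^{n-1}$ is null homotopic on that component. Loops in $N_0$ act on $F_N$ by equivalences over $S^{n-1}$ and permute the components transitively, so the same holds on every component.

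(ii) If $n$ is even then $H^*(\Omega S^{n-1};R)$ is a divided power algebra, so $\rho\circ\Omega i$ acts by $d^j$ in degree $j(n-2)$. In the other case the same is true because $H_*(\Omega S^{n-1};R)$ is a torsion-free tensor algebra on one generator. Thus $\rho\circ\Omega i$ is an equivalence and (i) applies.
\end{proof}

The use in (b) of a disc bounding a circle fibre follows \cite{D} and \cite[Section 3]{HT1}.

\begin{proof}[Proof of Theorem \ref{splitthm} (a), (b) and (c)]
(a) Let $E$ be the universal cover of $N_0$. Its boundary consists of at least two spheres, and $i$ lifts to the inclusion of one of them. Join this sphere to another by a neatly embedded arc. The Pontryagin--Thom collapse for the arc is a map $E\to S^{n-1}$ of degree $\pm1$ on the chosen sphere. As $\Omega E$ is the basepoint component of $\Omega N_0$, Lemma \ref{retract} (i) applies.

(b) By (a), assume that $N$ is simply-connected. Choose a class in $H^2(N_0;\Z)\cong H^2(N;\Z)$ that maps $\pi_2(N_0)$ onto $\Z$, and let $E\to N_0$ be the corresponding circle bundle. Then $E$ is simply-connected and $\Omega N_0\simeq S^1\times\Omega E$, so $\Omega E\to\Omega N_0$ has a left homotopy inverse. Since $n\geq4$ we have $\partial E=S^{n-1}\times S^1$, and $i$ lifts to the inclusion of $S^{n-1}\times\{1\}$.

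Since $\dim E\geq5$, the circle $\{x_0\}\times S^1$ bounds a neatly embedded disc in $E$. Its normal bundle is trivial of rank $n-1$, so collapsing gives a map $E\to S^{n-1}$. The disc meets $S^{n-1}\times\{1\}$ transversally in one point, so the map has degree $\pm1$ on this sphere. Again Lemma \ref{retract} (i) applies.

(c) For a projective space, $i$ is a Hopf fibration and $F_N\to S^{n-1}$ is a map from a sphere of smaller dimension. Suppose that the top cell is inert. By (a), assume that $N$ is simply-connected. By \cite[Proposition 3.5]{BT} there is a homotopy fibration $\Sigma^{n-1}\Omega N\vee S^{n-1}\to N_0\to N$ that splits after looping, and the restriction of its first map to $S^{n-1}$ is $i$. So $\Omega i$ has a left homotopy inverse.
\end{proof}

For (d) we compare two classical sections of the configuration space fibration of a punctured manifold \cite{FN,FH}.

\begin{proof}[Proof of Theorem \ref{splitthm} (d)]
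Choose a chart $\mathbb{R}^n\subset N$ in which the deleted disc is $\{|x|<1\}$, and a vector field on $N$ whose only zero is $0$. This zero has index $\chi=\chi(N)$. For $x\in N_0$, let $\varphi(x)$ be obtained by moving $x$ a small distance in the direction of the field. Let
\[
E=\{(x,y)\in N_0\times(N-\{0\})\mid x\neq y\}.
\]
The first projection $E\to N_0$ is a fibre bundle with fibre $M=N-\{0,x_0\}$. It has sections $s_1(x)=(x,\varphi(x))$ and $s_2(x)=(x,y_0)$, where $|y_0|=\frac12$. All three spaces are simply-connected, so basepoints may be ignored.

The section $s_2$ gives an equivalence $\Omega E\simeq\Omega M\times\Omega N_0$. Let $c\colon M\to S^{n-1}$ be the collapse map for the open segment from $0$ to $x_0$, and define
\[
\rho\colon\Omega N_0\xrightarrow{\Omega s_1}\Omega E\longrightarrow\Omega M\xrightarrow{\Omega c}\Omega S^{n-1},
\]
where the middle map is the projection. The degree of $\rho\circ\Omega i$ on $H_{n-2}$ is the degree of $c\circ z$, where $z\in\pi_{n-1}(M)$ is the unique class mapping to $s_1i-s_2i$.

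Both $s_1i$ and $s_2i$ are sections of the subbundle
\[
E'=\{(x,y)\in S^{n-1}\times(\mathbb{R}^n-\{0\})\mid x\neq y\}.
\]
Hence $z$ comes from its fibre $M'=\mathbb{R}^n-\{0,x_0\}$. The group $H_{n-1}(M')$ has a basis $\sigma_0,\sigma_1$ given by small positively oriented spheres around $0$ and $x_0$. The coordinates in this basis are the degrees of the maps $y$ and $y-x$ to $\mathbb{R}^n-\{0\}$, and these maps are defined on all of $E'$. Their degrees are $(1,\chi)$ on $s_1i$ and $(0,(-1)^n)=(0,1)$ on $s_2i$. So $z$ has homology class $\sigma_0+(\chi-1)\sigma_1$.

In $H_{n-1}(M)$ we have $\sigma_0+\sigma_1=0$, and $c$ has degree $\pm1$ on $\sigma_1$. Thus $c\circ z$ has degree $\pm(\chi-2)$, and Lemma \ref{retract} (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{splitthm} (e)]
By (b), assume that $b_2(N)=0$. Poincar\'e Duality gives classes $a\in H^m(N;\Z)$ and $b\in H^l(N;\Z)$ with $3\leq m\leq l$ and $m+l=n$ whose product generates $H^n(N;\Z)$. Work over $R$. The first $p$-torsion in the stable stems is in degree $2p-3$, so $\pi_j^s\otimes R=0$ for $0<j\leq n-6$. Also, the cohomology of $N_0$ with any coefficients vanishes above degree $n-2$.

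Let $Z=\Omega^{l-1}S^{n-1}$, whose bottom cell has dimension $m$. The obstructions to realizing $a$ by a map $N_0\to Z$ lie in $H^{m+j+1}(N_0;\pi_{m+j}(Z))$ for $0<j\leq l-3$. The obstructions to realizing $b$ by a map $N_0\to S^l$ lie in $H^{l+j+1}(N_0;\pi_{l+j}(S^l))$ for $0<j\leq m-3$. All these coefficient groups are stable stems with $j\leq n-6$, so both maps exist.

By \cite{Ga} there is a homotopy fibration
\[
Y=\Omega Z\ast\Omega S^l\longrightarrow Z\vee S^l\longrightarrow Z\times S^l,
\]
which gives $\Omega(Z\vee S^l)\simeq\Omega Z\times\Omega S^l\times\Omega Y$. Since $Y$ is $(n-2)$-connected, the map $N_0\to Z\times S^l$ lifts to $f\colon N_0\to Z\vee S^l$. In
\[
\pi_{n-1}(Z\vee S^l)\cong\pi_{n-1}(Z)\oplus\pi_{n-1}(S^l)\oplus\pi_{n-1}(Y)
\]
the last summand is generated by the Whitehead product of the bottom cells. Its coefficient in $f\circ i$ is detected by the cup product in the mapping cone, so it is $\pm\langle ab,[N]\rangle=\pm1$.

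Evaluating twice gives a map
\[
\epsilon\colon Y\simeq\Omega Z\wedge\Sigma\Omega S^l\longrightarrow\Omega Z\wedge S^l=\Sigma^l\Omega^lS^{n-1}\longrightarrow S^{n-1}
\]
of degree $\pm1$ on the bottom cell. Let $\rho$ be the composite of $\Omega f$, the projection to $\Omega Y$, and $\Omega\epsilon$. Then $\rho\circ\Omega i$ has degree $\pm1$ on $H_{n-2}$. If $n$ is odd, the groups $\pi_{n-1}(Z)$ and $\pi_{n-1}(S^l)$ are finite, so $f\circ i$ lifts rationally to $Y$ and $\rho\circ\Omega i$ is rationally a loop map. Lemma \ref{retract} (ii) therefore applies for either parity of $n$.
\end{proof}

\section{Proof of Theorem \ref{projthm} and examples}\label{sec:proj}

\begin{proof}[Proof of Theorem \ref{projthm}]
The manifold $T$ is split over $\Z$ and $F_T\simeq S^{k-1}$. So all but the last assertion follows from Theorems \ref{sumthm} and \ref{splitthm}.

Let $T=\OP^2$ and work over $\Z[\frac1{30}]$. The boundary inclusion for $T_0$ is the Hopf fibration $\sigma\colon S^{15}\to S^8$. The pullback of $\sigma$ along itself is an $S^7$-fibration over $S^{15}$ with the diagonal as a section. As such it is classified by an element of $\pi_{21}(S^7)\cong\Z/24\oplus\Z/2$ \cite{To}, so it becomes trivial, compatibly with the section. Its other projection is then a map $S^{15}\times S^7\to S^{15}$ that agrees with $\pi_1$ on $S^{15}\vee S^7$ up to homotopy. As $\pi_{22}(S^{15})\cong\Z/240$, this map is homotopic to $\pi_1$. So there is a homotopy pullback of $\sigma$ with itself in which both projections are $\pi_1\colon S^{15}\times S^7\to S^{15}$.

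Let $g\colon F_N\to S^{15}$ be the fibre map. Pulling back further along $g$ gives the right square of Lemma \ref{cube}, with $K=F_N$, $L=S^7$, $\mu=g\circ\pi_1$ and $v=\sigma\circ g$. For the left square take $u$ constant and use the canonical null homotopy of $i\circ g$. Then $P=S^7\times\Omega N_0$, and \eqref{HT} follows.
\end{proof}

\begin{example}
The three equivalences that are localized in \cite[Example 1.3]{HT1} hold integrally, for either choice of orientation. For $m\geq2$ we have
\begin{align*}
\Omega(\CP^{2m+1}\#\CP^{2m+1})&\simeq S^1\times S^1\times\Omega S^3\times\Omega S^{4m+1},\\
\Omega(\HP^m\#\HP^m)&\simeq S^3\times S^3\times\Omega S^7\times\Omega S^{4m-1},\\
\Omega(\HP^4\#\OP^2)&\simeq S^3\times S^7\times\Omega S^{11}\times\Omega S^{15}.
\end{align*}
Each of these connected sums has an inert top cell, although neither summand does.
\end{example}

\begin{example}
For $n=6$, Theorem \ref{splitthm} (e) inverts no primes. So \eqref{HT} holds integrally for $N\#\CP^3$, except possibly when $N$ is a simply-connected rational homology sphere. By Theorem \ref{splitthm} (d), for simply-connected $N$ the quaternionic case of \eqref{HT} holds at $2$ if $\chi(N)$ is odd, and at $3$ if $\chi(N)\not\equiv2\bmod3$.
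\end{example}

\section{An obstruction to the decomposition}\label{sec:obs}

From now on $k\in\{2,4\}$ divides $n$, the manifold $T$ is the corresponding projective space, and $\xi\in\pi_{k-1}^s$ is $n/k$ times the Hopf class $\eta$ or $\nu$. A stable map and its representatives in the stable range are given the same name.

We first recall the cell structure of the relevant gyration; compare \cite[Theorem 1.3]{HT3} and \cite[Lemma 3.2]{CT1}. Pull the Hopf bundle over $T$ back along the pinch map $N\#T\to T$. The result is trivial over $N_0$, and its total space over $T_0$ is homotopy equivalent to $S^{n-1}$. The whole total space $\G$ is the gyration \eqref{gyr} in which $\theta(x,t)=xt$ is scalar multiplication.

Write $Z\rtimes S^{k-1}=(Z\times S^{k-1})/(\ast\times S^{k-1})$. If $Z$ is a suspension there is an equivalence $Z\rtimes S^{k-1}\simeq Z\vee\Sigma^{k-1}Z$ whose components are the projection and the quotient map. Put $d=n+k-2$ and let $j\colon S^d\to S^{n-1}\rtimes S^{k-1}$ be the second summand. For $f\in\pi_{n-1}(Z)$ define
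\[
\Phi(f)=(f\rtimes1)\circ j\in\pi_d(Z\rtimes S^{k-1}).
\]
The operation $\Phi$ is natural in $Z$. It is additive because the universal example $Z=S^{n-1}\vee S^{n-1}$ is in the stable range.

The map $\theta$ factors up to homotopy through $S^{n-1}\rtimes S^{k-1}$. Its composite with $j$ suspends to the Hopf construction on $\theta$, up to sign. This is $\pm\xi$, since the action is a sum of $n/k$ copies of the action defining the Hopf map. Collapsing $S^{k-1}$ in \eqref{gyr} therefore shows that $\G^0(N)$ and $\G$ are the mapping cones of
\begin{equation}\label{attach}
\phi_0=\Phi(i)\qquad\text{and}\qquad\phi=\Phi(i)\mp\iota\circ i\circ\xi
\end{equation}
respectively, where $\iota\colon N_0\to V=N_0\rtimes S^{k-1}$ is the inclusion.

\begin{lemma}\label{count}
Let $N$ be $(c-1)$-connected with $k<c\leq n$, and localize at $p$. Let $U$ be a finite fourfold suspension of dimension at most $d+c-3$. If some map $\omega\colon U\to S^d$ satisfies $\Phi(i)\circ\omega=0$ and $i\circ\xi\circ\omega\neq0$, then $\Omega\G\not\simeq\Omega\G^0(N)$ and \eqref{HT} fails.
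\end{lemma}

\begin{proof}
As $[U,N_0]$ is finitely generated over $\Z_{(p)}$, the class $i\xi\omega$ is not divisible by $p^a$ for large $a$. It then remains nonzero after composing with the pinch map $U\wedge(S^{-1}\cup_{p^a}e^0)\to U$. Replacing $U$ in this way, we may assume that $U=\Sigma U'$, where $U'$ is a suspension with finite reduced homology. All the homotopy sets below are then finite.

By the Blakers--Massey theorem there is an exact sequence of groups
\[
[U,S^d]\xrightarrow{\phi_*}[U,V]\longrightarrow[U,\G]\longrightarrow[U',S^d]\xrightarrow{\phi'_*}[U',V],
\]
where $\phi_*$ and $\phi'_*$ are composition with $\phi$. Hence
\[
|[U,\G]|=\frac{|[U,V]|}{|[U,S^d]|}\cdot|\ker\phi_*|\cdot|\ker\phi'_*|,
\]
and similarly for $\G^0(N)$ and $\phi_0$.

Every map $x$ from $U$ or $U'$ to $S^d$ is a suspension, so composition with $x$ distributes over the sum in \eqref{attach}. The projection $V\to N_0$ kills $\Phi(i)$ and is a left inverse for $\iota$. Thus $\phi x=0$ if and only if both $\phi_0x=0$ and $i\xi x=0$. Each kernel for $\phi$ is therefore contained in the corresponding kernel for $\phi_0$, and $\omega$ shows that the first inclusion is strict. So
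\[
|[U',\Omega\G]|<|[U',\Omega\G^0(N)]|.
\]

As $\G$ is $(k-1)$-connected, the fibre inclusion $S^{k-1}\to\G$ is null homotopic, and the left side of \eqref{HT} is $S^{k-1}\times\Omega\G$. By \eqref{HTgyr} for $\tau=0$, the right side is $S^{k-1}\times\Omega\G^0(N)$. They receive different numbers of homotopy classes from $U'$.
\end{proof}

We will choose $\omega$ so that it annihilates $N_0$ stably but not unstably. Fix $\alpha\in\pi_{r-1}^s$ with $r>1$ odd. Let $C=S^0\cup_\alpha e^r$, let $e\colon S^0\to C$ be the bottom cell, and let $DC$ be the Spanier--Whitehead dual. The class $\alpha^*$ in the next proof goes back to Toda \cite[Chapter III]{To}.

\begin{lemma}\label{omega}
There is a spectrum $W=S^{-r-1}\cup e^{r-1}$, with pinch map $q\colon W\to S^{r-1}$, such that $\omega=\alpha\circ q$ satisfies $\omega\wedge1_C=0$.
\end{lemma}

\begin{proof}
The map $\alpha\wedge1_C$ vanishes on the bottom cell. So it equals $f\circ\pi$, where $\pi$ is the pinch map of $C$ and $f\in\pi_{2r-1}(C)$. By the cyclic property of the trace, its trace is $\pm\pi\circ f$. The trace is also $\chi(C)\alpha$, which is zero since $r$ is odd. Hence $f=e\circ\alpha^*$ for some $\alpha^*\in\pi_{2r-1}^s$. The adjoint $S^{r-1}\to C\wedge DC$ of $\alpha\wedge1_C$ therefore factors through $\alpha^*\colon S^{r-1}\to S^{-r}$. Take $W$ to be the fibre of this last map.
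\end{proof}

For large $m$, let $X$ be the space $S^m\cup_\alpha e^{m+r}$ and let $e\colon S^m\to X$ be its bottom cell.

\begin{proposition}\label{construct}
Let $m$ be sufficiently large in terms of $r$, and let $2m+2\leq n\leq3m+k-3$. Suppose that $\beta\in\pi_{n-1}(S^m)$ satisfies $\Sigma^k\beta=0$, and that
\[
e\circ\beta\circ\xi\circ\omega\colon\Sigma^dW\longrightarrow X
\]
is essential at $p$. Then there is a simply-connected $n$-manifold with torsion-free homology that satisfies the hypotheses of Lemma \ref{count}.
\end{proposition}

\begin{proof}
Let $X'$ be a two-cell complex representing $\Sigma^{n-m}DC$, and write $X=\Sigma Y$ and $X'=\Sigma Y'$. Let $\delta\colon S^{n-1}\to\Sigma Y\wedge Y'$ be the duality map and let $w\colon\Sigma Y\wedge Y'\to X\vee X'$ be the Whitehead product. Define $M$ as the mapping cone of
\[
f=w\circ\delta+e\circ\beta\colon S^{n-1}\longrightarrow X\vee X'.
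\]
Cup products into the top cell are additive in the attaching map. As the cofibre of $w$ is $X\times X'$, the first term contributes the hyperbolic pairing between $\widetilde H^*(X)$ and $\widetilde H^*(X')$. The second contributes nothing, since $n\neq2m$. So $M$ is a simply-connected Poincar\'e Duality complex with signature zero.

The map $f$ is stably trivial. Hence the Spivak fibration of $M$ is trivial and there is a degree one normal map to $M$ from a stably framed manifold. Its surgery obstruction is zero if $4\mid n$, as both signatures vanish, and otherwise lies in $\Z/2$. The obstruction is additive under connected sum, so $M\#M$ is homotopy equivalent to a closed smooth manifold $N$ \cite{B}. Then $N_0$ is a wedge of two copies of $X\vee X'$, and $i$ is, up to sign, the sum of two copies of $f$.

Take $U=\Sigma^dW$, which has dimension $d+r-1$. Since $N$ is $(m-r-1)$-connected, the dimension condition in Lemma \ref{count} holds for large $m$. Projecting $N_0$ to one copy of $X$ sends $i\xi\omega$ to $\pm e\beta\xi\omega$, so $i\xi\omega\neq0$.

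It remains to show that $\Phi(i)\circ\omega=0$. By additivity and naturality it suffices to treat $\Phi(\delta)$ and $\Phi(e\beta)$. Call a space $Z$ \emph{good} if it is $(2m-2r)$-connected and is stably a wedge of spectra of the form $C\wedge E$. For a good space and large $m$ the group $[U,Z]$ is stable, so Lemma \ref{omega} gives $z\circ\omega=0$ for every $z\in\pi_d(Z)$.

The space $(\Sigma Y\wedge Y')\rtimes S^{k-1}$ is good, which deals with $\Phi(\delta)$. By Ganea's theorem, $\Phi(e\beta)\in\pi_d(X\vee\Sigma^{k-1}X)$ is a sum of classes coming from $X$, from $\Sigma^{k-1}X$, and from $\Omega X\ast\Omega\Sigma^{k-1}X$. The first class is zero. The third space is good by the James splitting. The second class is $\pm\Sigma^{k-1}(e\beta)$. Since $\Sigma^k\beta=0$ and $d\leq3(m+k-1)-3$, the EHP sequence shows that $\Sigma^{k-1}\beta$ factors through the Whitehead square on $S^{m+k-1}$. By naturality of the Whitehead product, $\Sigma^{k-1}(e\beta)$ factors through the good space $\Sigma(\Sigma^{k-1}Y\wedge\Sigma^{k-1}Y)$. Hence $\Phi(e\beta)\circ\omega=0$.
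\end{proof}

\section{Counterexamples}\label{sec:counter}

We now find classes $\beta$ as in Proposition \ref{construct}. The group $\pi_{n-1}(S^m)$ is finite in that range, so it suffices to construct $\beta$ after localization at $p$. We use the following facts about the stable stems \cite{To}, \cite[Appendix A3]{R}.
\begin{itemize}
\item At $2$, we have $\pi_5^s=0$, and $\bar\kappa\in\pi_{20}^s$ satisfies $\eta^3\bar\kappa=4\nu\bar\kappa\neq0$ and $\nu^2\bar\kappa\neq0$.
\item At $3$, we have $\pi_j^s=0$ for $j=2,6,16,17,21$. The class $\beta_1\in\pi_{10}^s$ is $\pm\langle\alpha_1,\alpha_1,\alpha_1\rangle$, with no indeterminacy, and $\beta_1^2$ generates $\pi_{20}^s\cong\Z/3$.
\end{itemize}

The first lemma takes place in the metastable range. In its last step we use Adams filtration to control maps into infinite loop spaces, an idea developed much further by Kuhn \cite{Ku}. Stable homotopy classes are denoted by $\{\ ,\ \}$.

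\begin{lemma}\label{two}
Let $p=2$, $\alpha=\bar\kappa$ and $k\in\{2,4\}$. For infinitely many $m$ there is a class $\beta$ as in Proposition \ref{construct} with $n=2m+2$.
\end{lemma}

\begin{proof}
Localize at $2$. Let $Q=\Omega^\infty\Sigma^\infty$ and let $D_2X=(X\wedge X)_{h\Sigma_2}$ be the quadratic construction. In dimensions below $3m-2$ there is a natural homotopy fibration $X\to QX\to QD_2X$ \cite{Mi}. With $U=\Sigma^dW$ and $m$ large, it gives an exact sequence
\[
\{\Sigma U,X\}\xrightarrow{\ H\ }\{\Sigma U,D_2X\}\xrightarrow{\ \partial\ }[U,X].
\]
Let $P_a^b$ be the stunted real projective space with cells in dimensions $a$ to $b$, and put $P_a=P_a^\infty$. Then $D_2S^m=\Sigma^mP_m$, and for $S^m$ the map $\partial$ sends classes from $\Sigma^mP_m^{m+k-1}$ into the kernel of $\Sigma^k$ \cite{Mi}.

The cell structure of $X\wedge X$ shows that the $(2m+41)$-skeleton of $D_2X$ is $\Sigma^mP_m^{m+41}\cup e^{2m+21}$, where the last cell is attached to the bottom cell by $\bar\kappa$. Put $\varepsilon=0$ if $k=2$ and $\varepsilon=1$ if $k=4$. Take $m\equiv\varepsilon$ modulo a fixed large power of $2$. Then $n/k$ is odd, and by James periodicity \cite{J} this skeleton is stably $\Sigma^{2m-\varepsilon}Z$, where
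\[
Z=P_\varepsilon^{\varepsilon+41}\cup_{\bar\kappa}e^{\varepsilon+21}
\]
does not depend on $m$.

\emph{Step 1: the class $\beta$.} The Kahn--Priddy map $\lambda\colon P_1\to S^0$ is onto on stable homotopy groups in positive degrees \cite{KP}. Also, $P_0\simeq S^0\vee P_1$ stably. If $k=2$, let $y\in\pi_2^s(P_0)$ be $\eta$ on the bottom cell of $P_1$, so that $\lambda y=\eta^2$. If $k=4$, choose $y\in\pi_3^s(P_1)$ with $\lambda y=\nu$. In both cases $y$ comes from $P_\varepsilon^{\varepsilon+k-1}$ and defines a class in $\pi_{2m+2}^s(D_2S^m)$. So $\beta=\partial y\in\pi_{2m+1}(S^m)$ satisfies $\Sigma^k\beta=0$.

\emph{Step 2: the class $y\xi\omega$ is nonzero in $Z$.} If $k=2$, then $\lambda$ extends over $Z=C\vee P_1^{41}$ and sends $y\xi\bar\kappa$ to $\eta^3\bar\kappa\neq0$. If $k=4$, then $\lambda$ sends $y\xi\bar\kappa\in\pi_{26}^s(P_1^{42})$ to $\nu^2\bar\kappa\neq0$. The map $\pi_{26}^s(P_1^{42})\to\pi_{26}^s(Z)$ is injective, since its kernel is a quotient of $\pi_5^s=0$. Thus $y\xi\bar\kappa\neq0$ in $Z$ in both cases. Composition with $q$ is injective on $\pi_t^s(Z)$ whenever $\pi_{t-41}^s(Z)=0$, and this holds here as $t\leq26$. So $y\xi\omega\neq0$.

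It follows that $y\xi\omega$ has Adams filtration less than some integer $s$, independent of $m$. As $\dim\Sigma U\leq2m+25$, the same is true of its image $z\in\{\Sigma U,D_2X\}$. By naturality $\partial z=\pm e\beta\xi\omega$. It remains to show that $z$ is not in the image of $H$ for infinitely many of our values of $m$.

\emph{Step 3: the image of $H$ has high filtration.} Let $\mathcal{A}$ be the mod $2$ Steenrod algebra. By the May spectral sequence \cite[Section 3.2]{R}, $\mathrm{Ext}_{\mathcal A}^{a,t}(\mathbb{F}_2,\mathbb{F}_2)$ vanishes unless $t$ is a sum of $a$ numbers of the form $2^u-2^v$ with $u>v$. For $a<2s$ such integers $t$ form a set of density zero. Now $\{\Sigma U,X\}=\pi_{m+k+1}(DW\wedge C)$, and $DW\wedge C$ is a fixed finite spectrum. So for all $m$ outside a set of density zero, every $x\in\{\Sigma U,X\}$ has Adams filtration at least $2s$. Infinitely many $m$ in our congruence class have this property. Fix a large one.

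Each $x$ then lifts through the canonical Adams resolution
\[
E_{2s}\longrightarrow\cdots\longrightarrow E_1\longrightarrow E_0=\Sigma^\infty X,
\]
in which the spectra are $(m-1)$-connected and the maps are zero in mod $2$ homology. For an $(m-1)$-connected spectrum $E$, the second stage of the Goodwillie tower of $\Sigma^\infty\Omega^\infty$ \cite{AK} gives a natural exact sequence in mod $2$ homology
\[
H_*(D_2E)\longrightarrow\widetilde H_*(\Omega^\infty E)\longrightarrow H_*(E)\qquad(*<3m-2).
\]
If a map is zero in homology then so is its image under $D_2$. Exactness therefore shows that each composite $\Omega^\infty E_{a+2}\to\Omega^\infty E_a$ is zero in reduced homology in this range. As $\dim\Sigma U<3m-2$, each such composite raises the Adams filtration of stable maps out of $\Sigma U$. The class $H(x)$ is the stable composite
\[
\Sigma U\longrightarrow\Omega^\infty E_{2s}\longrightarrow\cdots\longrightarrow\Omega^\infty E_0=QX\longrightarrow D_2X,
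\]
so it has filtration at least $s$. Hence $H(x)\neq z$, and $e\beta\xi\omega\neq0$.
\end{proof}

At the prime $3$ the dimensions can be given explicitly.

\begin{lemma}\label{three}
Let $p=3$, $\alpha=\beta_1$ and $k=4$. For all large $m\equiv9\bmod12$ there is a class $\beta$ as in Proposition \ref{construct} with $n=3m+1$.
\end{lemma}

\begin{proof}
Localize at $3$. As $n\equiv28\bmod36$, we have $\xi=\pm\alpha_1$. As $\pi_{21}^s=0$, the map $q$ has a right inverse. So we need a class $\beta$ with $\Sigma^4\beta=0$ and $e\circ\beta\circ\alpha_1\circ\beta_1\neq0$.

Write $l=m-4=2b-1$, so that $3\mid b$, and put $a=3l+1$. Below dimension $4l$, the space $QS^l$ is obtained from $S^l$ by attaching one cell in each of the dimensions $a+4u$ and $a+4u+1$ for $u\geq0$. The subspace $\Omega^{2h}S^{l+2h}$ has the cells with $u<h$. The cohomology of $QS^l/S^l$ in this range is that of a suspended stunted $B\Sigma_3$, and $\mathcal{P}^1$ sends the generator in degree $a+4u$ to $2(b+u)-1$ times a generator \cite{CLM}. In particular it is nonzero for $u=0$ and $u=1$.

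Let $\beta\in\pi_{a+7}(\Omega^4S^m)=\pi_{3m}(S^m)$ be the attaching map for the $(a+8)$-cell of $\Omega^6S^{m+2}$. Then $\Sigma^2\beta=0$. Put $\gamma=\beta\circ\alpha_1\circ\beta_1\in\pi_{3m+13}(S^m)$.

\emph{Step 1: $\gamma$ is not a fourfold suspension.} In our range the space $B=\Omega^4S^m/S^l$ has cells in dimensions $a$, $a+1$, $a+4$ and $a+5$. It is built from two mod $3$ Moore spaces and contains $S^a\cup_{\alpha_1}e^{a+4}$. Since $\pi_2^s=\pi_6^s=0$, the image of $\beta$ in $\pi_{a+7}^s(B)$ comes from this subcomplex. By the action of $\mathcal{P}^1$ it projects to $\pm\alpha_1$ on $S^{a+4}$. Its composite with $\alpha_1$ is therefore $\pm\langle\alpha_1,\alpha_1,\alpha_1\rangle=\pm\beta_1$ on the bottom cell.

So $\gamma$ maps to $\pm\beta_1^2$ on the bottom cell of $B$. This class is nonzero in the bottom Moore space because $\beta_1^2$ is not divisible by $3$. It remains nonzero in $B$ because $\pi_{16}^s=\pi_{17}^s=0$. Hence $\gamma$ does not come from $S^l$.

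\emph{Step 2: every class in the kernel of $e_*\colon\pi_{3m+13}(S^m)\to\pi_{3m+13}(X)$ is a fourfold suspension.} By \cite{Gr}, the homotopy fibre of the pinch map $X\to S^{m+11}$ has the form
\[
S^m\cup e^{2m+10}\cup e^{3m+20}\cup\cdots,
\]
and the first attaching map is a Whitehead product. This product vanishes, since $m$ is odd and $S^m$ is an $H$-space at $3$. So the $(3m+19)$-skeleton of the fibre retracts onto $S^m$.

The image in this fibre of a class in the kernel of $e_*$ comes from $\Omega S^{m+11}\simeq S^{m+10}\times\Omega S^{2m+21}$. In our range the second factor may be replaced by $S^{2m+20}$. Applying the retraction, the class is a sum of two composites
\[
S^{3m+13}\longrightarrow S^{m+10}\longrightarrow S^m
\qquad\text{and}\qquad
S^{3m+13}\longrightarrow S^{2m+20}\longrightarrow S^m.
\]
For odd $t$, the cell structure recalled above shows that $\Sigma^4\colon\pi_j(S^t)\to\pi_{j+4}(S^{t+4})$ is onto when $j\leq3t$. For large $m$ this applies to the map into $S^{m+10}$ and to both maps into $S^m$. The remaining map is in the stable range. All four maps are thus fourfold suspensions, and so is the class.

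Steps 1 and 2 give $e\circ\gamma\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counterthm}]
Lemma \ref{two} for $p=2$, and Lemma \ref{three} for $p=3$, verify the hypotheses of Proposition \ref{construct} in infinitely many dimensions. Apply Lemma \ref{count} to the resulting manifolds.
\end{proof}

\begin{thebibliography}{BCHST}

\bibitem[AK]{AK} S. Ahearn and N. Kuhn, \emph{Product and other fine structure in polynomial resolutions of mapping spaces}, Algebr. Geom. Topol. \textbf{2} (2002), 591--647.

\bibitem[BCHST]{BCHST} S. Basu, S. Chenery, R. Huang, L. Stanton and S. Theriault, \emph{Local inertness of Poincar\'e duality complexes}, arXiv:2608.17563.

\bibitem[BT]{BT} P. Beben and S. Theriault, \emph{Homotopy groups of highly connected Poincar\'e duality complexes}, Doc. Math. \textbf{27} (2022), 183--211.

\bibitem[B]{B} W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

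\bibitem[CT1]{CT1} S. Chenery and S. Theriault, \emph{Gyration stability for projective planes}, arXiv:2412.13931.

\bibitem[CT2]{CT2} S. Chenery and S. Theriault, \emph{Pullbacks of sphere fibrations over connected sums}, arXiv:2604.12586.

\bibitem[CLM]{CLM} F. R. Cohen, T. J. Lada and J. P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. \textbf{533}, Springer, 1976.

\bibitem[D]{D} H. Duan, \emph{Circle actions and suspension operations on smooth manifolds}, preprint, 2022.

\bibitem[FH]{FH} E. Fadell and S. Husseini, \emph{Configuration spaces on punctured manifolds}, Topol. Methods Nonlinear Anal. \textbf{20} (2002), 25--42.

\bibitem[FN]{FN} E. Fadell and L. Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem[Ga]{Ga} T. Ganea, \emph{A generalization of the homology and homotopy suspension}, Comment. Math. Helv. \textbf{39} (1965), 295--322.

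\bibitem[Gr]{Gr} B. Gray, \emph{On the homotopy groups of mapping cones}, Proc. London Math. Soc. \textbf{26} (1973), 497--520.

\bibitem[HT1]{HT1} R. Huang and S. Theriault, \emph{Homotopy of manifolds stabilized by projective spaces}, J. Topol. \textbf{16} (2023); arXiv:2204.04368.

\bibitem[HT2]{HT2} R. Huang and S. Theriault, \emph{Homotopy of blow ups after looping}, arXiv:2308.14531.

\bibitem[HT3]{HT3} R. Huang and S. Theriault, \emph{Stabilization of Poincar\'e duality complexes and homotopy gyrations}, arXiv:2504.09786.

\bibitem[J]{J} I. M. James, \emph{The topology of Stiefel manifolds}, London Math. Soc. Lecture Note Ser. \textbf{24}, Cambridge Univ. Press, 1976.

\bibitem[KP]{KP} D. S. Kahn and S. B. Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. \textbf{78} (1972), 981--987.

\bibitem[K]{K} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

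\bibitem[Ku]{Ku} N. Kuhn, \emph{Adams filtration and generalized Hurewicz maps for infinite loopspaces}, Invent. Math. \textbf{214} (2018), 957--998.

\bibitem[Ma]{Ma} M. Mather, \emph{Pull-backs in homotopy theory}, Canad. J. Math. \textbf{28} (1976), 225--263.

\bibitem[Mi]{Mi} R. J. Milgram, \emph{Unstable homotopy from the stable point of view}, Lecture Notes in Math. \textbf{368}, Springer, 1974.

\bibitem[R]{R} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem[T]{T} S. Theriault, \emph{Homotopy fibrations with a section after looping}, arXiv:2005.11570.

\bibitem[To]{To} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies \textbf{49}, Princeton Univ. Press, 1962.

\bibitem[W]{W} D. W\"arn, \emph{Path spaces of pushouts}, arXiv:2402.12339.

\end{thebibliography}

\end{document}
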